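\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fA}{\mathfrak A}
\newcommand{\UU}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Cuntz-Li algebras and induced representations]
{An induced-representation approach to the Cuntz-Li algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaliszewski, Landstad, and Quigg showed that certain reduced crossed
products by semidirect product groups are simple and purely infinite,
and recovered the Cuntz-Li algebra of an integral domain as a full
corner of one of them. We give short, self-contained proofs of both
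results, under weaker hypotheses. The first comes from compressing to a
single coset, and the second from inducing a representation of a
subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an integral domain with finite quotients that is not a field.
Cuntz and Li \cite{CL} encode the addition and multiplication of $R$ in
a universal $C^*$-algebra $\fA[R]$, and prove that this algebra is
simple, purely infinite, and a full corner of a crossed product by an
$ax+b$ group. Kaliszewski, Landstad, and Quigg \cite{KLQ} derive this
from two theorems about an action of a semidirect product
$G=N\rtimes H$ on a commutative $C^*$-algebra $D$ built from a subgroup
$M$ of $N$. The first says that $D\rtimes_r G$ is simple and purely
infinite \cite[Theorem~3.1]{KLQ}. The second presents a corner of
$D\rtimes G$ by generators and relations \cite[Theorem~9.11]{KLQ}.

We give direct proofs of both theorems, and hence of their consequence
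for $\fA[R]$ \cite[Theorem~10.1]{KLQ}. From the theory of crossed
products we need only the definitions and the equality of full and
reduced crossed products for amenable groups.

The proof of the first theorem in \cite{KLQ} completes $N$ to a locally
compact group, identifies that group with the spectrum of $D$, checks
three dynamical conditions, and applies theorems of Archbold and
Spielberg \cite{AS} and of Laca and Spielberg \cite{LS}. We go back to
Cuntz's method of compressing by small projections \cite{Cuntz}. The
closest versions of it are in \cite[Section~3]{CL} and
\cite[Section~5.2]{Li}, where one constructs a faithful conditional
expectation and then a family of projections that detects its norm. Here
one matrix entry and one projection suffice, and they give simplicity
and pure infiniteness together.

The larger saving is in the second theorem. In \cite{KLQ} the generating
isometries are dilated to unitaries, and the other generators are then
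extended to the dilation space through several auxiliary systems of
relations. Other routes to the corner use Laca's dilation theorem for
semigroup crossed products \cite{Laca,Li,LL}, partial actions \cite{BE},
or the tight groupoid of an inverse semigroup \cite{Sundar}. We start
with the generating \emph{unitaries}, which form a representation of
$M$, and induce it to $N$. The Cuntz-Li relations then say that each
isometry extends, by the single formula \eqref{formula}, to a unitary on
the induced space. We do not know of an earlier proof along these lines.
A related idea, that of reading a Cuntz relation as the unitarity of a
map, is the starting point of Albandik and Meyer \cite{AM}.

In Section~\ref{prelim} we fix notation. In Section~\ref{action} we
prove the first theorem. The finite-index hypothesis of \cite{KLQ} is
not needed there; see \cite{Li,BL} for earlier results of this kind that
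allow infinite index.

In Section~\ref{relations} we prove the second theorem. We do not
require $H$ to be abelian, as in \cite{KLQ}, or to satisfy the two-sided
Ore condition of \cite{Sundar}.

In Section~\ref{rings} we specialize to $\fA[R]$. The Hecke algebra
embeddings and the corner of $D\rtimes H$ that are also studied in
\cite{KLQ} play no part in our argument, and we do not discuss them.

\section{Preliminaries}\label{prelim}

Fix a discrete group $G=N\rtimes H$ and a subgroup $M\ne\{e\}$ of $N$.
Write $M_a=aMa\inv$ and $\UU=\{M_a:a\in H\}$. The conditions considered
in \cite{KLQ} are:
\begin{gather}
\text{if $K,L\in\UU$, then $K\cap L$ contains a member of $\UU$;}
\label{filter}\\
\textstyle\bigcap_{K\in\UU}K=\{e\};
\label{separating}\\
\text{if $K,L\in\UU$ and $L\subseteq K$, then $[K:L]<\infty$;}
\label{finite}\\
\text{no element of $H\setminus\{e\}$ centralizes $M$.}
\label{effective}
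\end{gather}
We always assume \eqref{filter}, and mention the others when we need
them. In \cite{KLQ} the subgroup $M$ is also normal in $N$, but we will
not use this.

The group $G$ acts on the set $N$ by $(xa)\cdot y=xaya\inv$, where
$x,y\in N$ and $a\in H$. By a \emph{coset} we mean a set $yK$ with
$y\in N$ and $K\in\UU$. For $g=xa$ we have
\begin{equation}\label{move}
g\cdot(yK)=(g\cdot y)\,aKa\inv,
\qquad\text{and in particular}\qquad g\cdot M=xM_a.
\end{equation}
Thus $G$ permutes the cosets transitively.

Let $p_c\in\ell^\infty(N)$ be the characteristic function of the coset
$c$, and put $p=p_M$. Let $D_0$ be the $*$-algebra generated by all the
$p_c$, and let $D$ be its norm closure. By \eqref{filter}, each element
of $D_0$ is constant on the cosets of some $K\in\UU$. Translation gives
an action of $G$ on $D$, and we write
\[
A=D\rtimes G,\qquad A_r=D\rtimes_r G.
\]
In either algebra we regard the elements of $G$ as unitary multipliers.
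The finite sums $\sum_g f_g\,g$ with $f_g\in D_0$ are dense, and
$gp_cg\inv=p_{g\cdot c}$. By transitivity, the projections $p_c$ are
Murray-von Neumann equivalent to one another. Each of them is full,
since a closed ideal containing one contains them all, and so contains
$D$.

Recall that $A_r$ is represented faithfully by the regular
representation associated to any faithful representation of $D$, and
that $A=A_r$ when $G$ is amenable \cite[Sections~4.1--4.2]{BO}. A
projection is \emph{infinite} if it is equivalent to a proper
subprojection of itself. A simple $C^*$-algebra is \emph{purely
infinite} if each nonzero hereditary subalgebra contains an infinite
projection.

\section{The affine action}\label{action}

The following theorem contains \cite[Theorem~3.1]{KLQ}.

\begin{thm}\label{simple}
If \eqref{separating} and \eqref{effective} hold, then $A_r$ is simple
and purely infinite.
\end{thm}

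We need one lemma, which expresses topological freeness (compare
\cite[Lemma~3.4]{KLQ}) in terms of cosets.

\begin{lem}\label{shrink}
Assume \eqref{separating} and \eqref{effective}, and let
$g\in G\setminus\{e\}$. Every coset $c$ contains a coset $d$ that is
disjoint from $g\cdot d$.
\end{lem}

\begin{proof}
Every element $xa\ne e$ of $G$ moves a point of $M$: it moves $e$ if
$x\ne e$, and otherwise \eqref{effective} applies. Write $c=k\cdot M$
and apply this to $k\inv gk$, to get $y\in c$ with $g\cdot y\ne y$. By
\eqref{filter} and \eqref{separating} there is $K\in\UU$ with
$yK\subseteq c$ and $g\cdot y\notin yK$. Now write $g=xa$, choose
$L\in\UU$ inside $K\cap a\inv Ka$, and put $d=yL$. Then $d\subseteq yK$,
while $g\cdot d\subseteq(g\cdot y)K$ by \eqref{move}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
Represent $A_r$ faithfully on $\ell^2(N\times G)$ by
\[
f\delta_{y,k}=f(k\cdot y)\delta_{y,k},\qquad
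g\delta_{y,k}=\delta_{y,gk}\qquad(f\in D,\ g\in G).
\]
Let $z\in A_r$ be positive and nonzero. Then $z$ has a nonzero diagonal
entry, and after scaling we have
$\langle z\delta_{y,k},\delta_{y,k}\rangle=1$ for some $(y,k)$. Choose
$b=\sum_{g\in F}f_g\,g$ with $\|z-b\|<1/2$, where $F$ is finite,
$e\in F$, and $f_g\in D_0$. The corresponding diagonal entry of $b$ is
$\lambda=f_e(k\cdot y)$, so $|\lambda-1|<1/2$.

The function $f_e$ equals $\lambda$ on some coset. Shrink that coset by
Lemma~\ref{shrink}, once for each $g\in F\setminus\{e\}$. This gives a
coset $d$ on which $f_e=\lambda$ and which is disjoint from $g\cdot d$
for all these $g$. Put $q=p_d$. Since $qgq=p_dp_{g\cdot d}\,g=0$ for
$g\in F\setminus\{e\}$, we get $qbq=\lambda q$, and therefore
\[
\|qzq-q\|\le\|z-b\|+|\lambda-1|<1.
\]
So $qzq$ is invertible in $qA_rq$. With $r=(qzq)^{-1/2}\in qA_rq$ and
$w=z^{1/2}r$, we have
\[
w^*w=rzr=q,\qquad ww^*\in z^{1/2}A_rz^{1/2}.
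\]

Thus the ideal generated by $z$ contains the full projection $q$, which
proves simplicity. Also, the hereditary subalgebra generated by $z$
contains the projection $ww^*\sim q\sim p$, so it remains to see that
$p$ is infinite. Take $m\in M\setminus\{e\}$. Lemma~\ref{shrink} gives a
coset $c\subseteq M$ disjoint from $mc$. Then $c\ne M$, and $p$ is
equivalent to its proper subprojection $p_c$.
\end{proof}

\section{Generators and relations}\label{relations}

In this section we assume \eqref{finite}. Put
$H^+=\{a\in H:M_a\subseteq M\}$. By \eqref{move},
\begin{equation}\label{cone}
g\cdot M\subseteq M
\iff
\text{$g=ma$ with $m\in M$ and $a\in H^+$.}
\end{equation}
Moreover,
\begin{equation}\label{ore}
\text{for every finite $F\subseteq H$ there is $t\in H$ with
$Ft\subseteq H^+$,}
\end{equation}
because \eqref{filter} lets us choose $M_t$ inside $h\inv Mh$ for all
$h\in F$.

We use the terminology of \cite{KLQ} for the Cuntz-Li relations.

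\begin{defn}
Let $B$ be a unital $C^*$-algebra. An \emph{SU-family} in $B$ is a pair
$(S,U)$, where $a\mapsto S_a$ is a multiplicative map from $H^+$ to the
isometries of $B$, and $m\mapsto U(m)$ is a unitary representation of
$M$ in $B$, such that for all $a\in H^+$,
\begin{gather}
S_aU(m)=U(ama\inv)S_a\qquad(m\in M),\label{commute}\\
\sum_{mM_a\in M/M_a}U(m)S_aS_a^*U(m)^*=1.\label{cuntz}
\end{gather}
\end{defn}

By \eqref{commute}, each term in \eqref{cuntz} depends only on the coset
$mM_a$. The next theorem contains \cite[Theorem~9.11]{KLQ}, where it is
also assumed that $H$ is abelian and that
$N=\bigcup_{a\in H^+}a\inv Ma$.

\begin{thm}\label{universal}
The elements $s_a=ap$ and $u(m)=mp$ form an SU-family that generates
$pAp$. If $(S,U)$ is any SU-family in a unital $C^*$-algebra $B$, then
exactly one $*$-homomorphism $\Pi\colon pAp\to B$ satisfies
$\Pi(s_a)=S_a$ and $\Pi(u(m))=U(m)$ for all $a\in H^+$ and $m\in M$.
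\end{thm}

The main step is to see that all of $G$ acts on the space of the
representation induced from $U$.

\begin{prop}\label{induce}
Let $(S,U)$ be an SU-family of operators on a Hilbert space $X$. There
is a unitary representation $W$ of $G$ on a Hilbert space $Y\supseteq X$
such that $W_m|_X=U(m)$ for $m\in M$, $W_a|_X=S_a$ for $a\in H^+$, and
\begin{equation}\label{first}
Y=\bigoplus_{nM\in N/M}W_nX.
\end{equation}
\end{prop}

\begin{proof}
Let $W$ be the representation of $N$ induced from $U$. Its space $Y$ is
the completion of $\C[N]\otimes_{\C[M]}X$ in which the subspaces
$n\otimes X$, for $nM\in N/M$, are orthogonal copies of $X=e\otimes X$.
So $W_m|_X=U(m)$ and \eqref{first} holds.

Fix $a\in H^+$. Relation \eqref{cuntz} says that $X$ is the orthogonal
sum of the spaces $W_mS_aX$ for $mM_a\in M/M_a$. Substituting in
\eqref{first} gives
\begin{equation}\label{second}
Y=\bigoplus_{nM_a\in N/M_a}W_nS_aX.
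\end{equation}
Define
\begin{equation}\label{formula}
W_a(W_n\xi)=W_{ana\inv}S_a\xi\qquad(n\in N,\ \xi\in X).
\end{equation}
The only ambiguity is that $W_{nm}\xi=W_nU(m)\xi$ for $m\in M$, and by
\eqref{commute} these two expressions give the same value. Conjugation
by $a$ is a bijection from $N/M$ to $N/M_a$, so $W_a$ maps the summands
of \eqref{first} isometrically onto the summands of \eqref{second}, one
to each. Hence $W_a$ is a unitary on $Y$. From \eqref{formula} we read
off
\[
W_a|_X=S_a,\qquad W_aW_b=W_{ab},\qquad W_aW_nW_a^*=W_{ana\inv}.
\]

We pass from $H^+$ to $H$ by the classical argument for groups of
fractions. Given $h\in H$, use \eqref{ore} to choose $t$ with
$t,ht\in H^+$, and put $W_h=W_{ht}W_t^*$. This is unchanged when $t$ is
replaced by an element of $tH^+$. For two choices $t_1,t_2$ we have
$t_1H^+\cap t_2H^+\ne\emptyset$ by \eqref{ore}, so $W_h$ is well
defined. Given $h,k\in H$, choose $t$ with $t,kt,hkt\in H^+$; then
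\[
W_hW_k=(W_{hkt}W_{kt}^*)(W_{kt}W_t^*)=W_{hk}.
\]
Finally, $W_hW_nW_h^*=W_{hnh\inv}$ holds for all $h\in H$, since $H^+$
generates $H$. Thus $W_{nh}=W_nW_h$ defines a representation of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
If $g\cdot M\subseteq M$, then $gp=pgp$. So $g\mapsto gp$ is a
multiplicative map from the semigroup in \eqref{cone} to the isometries
of $pAp$, and $gp$ has range projection $p_{g\cdot M}$. Since the cosets
$mM_a$ partition $M$, it follows that $(s,u)$ is an SU-family.

By \eqref{filter} and \eqref{finite}, a finite intersection of cosets is
a finite disjoint union of cosets. So $pAp$ is the closed span of the
elements $pp_cgp=pp_cp_{g\cdot M}\,g$, and hence of the elements $p_dg$
with $d$ a coset in $M\cap g\cdot M$. Write $d=k\cdot M$ and
$l=g\inv k$. Then $p_dg=(kp)(lp)^*$, and by \eqref{cone} both $kp$ and
$lp$ have the form $u(m)s_a$. Thus $(s,u)$ generates $pAp$, and $\Pi$ is
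unique if it exists.

For existence, represent $B$ faithfully and unitally on a Hilbert space
$X$, and take $W$ from Proposition~\ref{induce}. If
$g\cdot M\subseteq k\cdot M$, then $W_{k\inv g}X\subseteq X$ by
\eqref{cone}, so $W_gX\subseteq W_kX$. In particular, the projection of
$Y$ onto $W_gX$ depends only on the coset $c=g\cdot M$. Call it $E_c$,
so that $W_gE_cW_g^*=E_{g\cdot c}$ for all $g$ and $c$. We claim that
for $L\subseteq K$ in $\UU$:
\begin{enumerate}
\item[(i)] the projections $E_c$ with $c\in N/K$ are mutually
orthogonal;
\item[(ii)] if $c\in N/K$, then $E_c$ is the sum of the $E_d$ with
$d\in N/L$ and $d\subseteq c$.
\end{enumerate}
After translating by an element of $G$, we may take $K=M$ in (i) and
$c=M$ in (ii). Then (i) is \eqref{first} and (ii) is \eqref{cuntz}.

By (i), the assignment $p_c\mapsto E_c$ gives a representation of each
subalgebra $c_0(N/K)$ of $D$. These subalgebras form a directed family
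with dense union, and the representations are compatible by (ii). So
they define a representation $\pi$ of $D$, which is nondegenerate by
\eqref{first}. The pair $(\pi,W)$ is covariant, and $\pi(p)$ is the
projection onto $X$. Therefore
\[
\Pi(z)=(\pi\times W)(z)|_X
\]
is a representation of $pAp$ on $X$. It sends $s_a$ to $S_a$ and $u(m)$
to $U(m)$, and so its range lies in $B$.
\end{proof}

\begin{cor}\label{unique}
Suppose that \eqref{filter}--\eqref{effective} hold and that $A=A_r$.
Then the full corner $pAp$ is simple and purely infinite, and every
nonzero $C^*$-algebra generated by an SU-family is canonically
isomorphic to it.
\end{cor}

\begin{proof}
Simplicity and pure infiniteness hold for $A$ by Theorem~\ref{simple},
and they pass to nonzero hereditary subalgebras. So the map $\Pi$ of
Theorem~\ref{universal} is injective whenever it is nonzero.
\end{proof}

\begin{rem}
The use of induction is suggested by the structure of $A$. As $x,y$ run
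through a transversal for $N/M$, the elements $xpy\inv$ are matrix
units. The finite sums of the diagonal ones form an approximate identity
for $A$, because each coset is covered by finitely many cosets of $M$.
Hence $A\cong pAp\otimes\mathcal K(\ell^2(N/M))$, which matches
\eqref{first}.
\end{rem}

\begin{rem}
The presentations in \cite{KLQ,Sundar} require $H=(H^+)\inv H^+$,
whereas \eqref{ore} gives $H=H^+(H^+)\inv$. The latter is the one-sided
Ore condition used for product systems in \cite{KS,AM}. The difference
matters even under the hypotheses of Corollary~\ref{unique}. Take
$N=\Q^2$, $M=\Z^2$, and
\[
H=\left\{\begin{pmatrix}2^i&x\\0&y\end{pmatrix}:
i\in\Z,\ x\in\Q,\ y\in\Q^\times\right\}.
\]
The lattices $2^j\Z\oplus k\Z$ with $j,k\ge1$ belong to $\UU$, and each
member of $\UU$ is a lattice containing one of them. It follows that
\eqref{filter}--\eqref{effective} hold, and $A=A_r$ because $G$ is
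solvable. But $H^+$ consists of the integer matrices in $H$, so for
$h=\left(\begin{smallmatrix}1&1/3\\0&1\end{smallmatrix}\right)$ there is
no $a\in H^+$ with $ah\in H^+$.
\end{rem}

\section{The ring $C^*$-algebras}\label{rings}

Let $R$ be an integral domain, not a field, such that $R/aR$ is finite
for all $a\ne0$. By definition \cite{CL}, $\fA[R]$ is universal for
isometries $s_a$ ($a\in R\setminus\{0\}$) and unitaries $u^m$ ($m\in R$)
subject to
\begin{gather*}
s_as_b=s_{ab},\qquad u^mu^n=u^{m+n},\qquad s_au^m=u^{am}s_a,\\
\sum_{m+aR\in R/aR}u^ms_as_a^*u^{-m}=1.
\end{gather*}
Write $Q$ for the fraction field of $R$. We apply the preceding sections
to the additive groups $N=Q$ and $M=R$, with $H=Q^\times$ acting by
multiplication. This gives the theorem of Cuntz and Li in the form of
\cite[Theorem~10.1]{KLQ}.

\begin{thm}
The algebra $\fA[R]$ is isomorphic to the full corner $pAp$ of
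$A=D\rtimes(Q\rtimes Q^\times)$. Both $\fA[R]$ and $A$ are simple and
purely infinite.
\end{thm}

\begin{proof}
Here $\UU=\{aR:a\in Q^\times\}$. For nonzero $r,t,r',t'\in R$, both
$(r/t)R$ and $(r'/t')R$ contain $rr'R$, which gives \eqref{filter}. If
$t\in R$ is a nonzero nonunit, then $x\notin xtR$ for every
$x\in Q^\times$, which gives \eqref{separating}. If $bR\subseteq aR$,
then $aR/bR\cong R/(b/a)R$, which gives \eqref{finite}. Every $a\ne1$ in
$H$ moves $1\in M$, which gives \eqref{effective}. Also $G$ is solvable,
hence amenable, so $A=A_r$.

Since $H^+=R\setminus\{0\}$, the relations defining $\fA[R]$ are those
of an SU-family. Thus $\fA[R]\cong pAp$ by Theorem~\ref{universal}, and
the remaining assertions are Theorem~\ref{simple} and
Corollary~\ref{unique}.
\end{proof}

\end{document}
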